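\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\DeclareMathOperator{\MWB}{MWB}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rank}

\title{Tight Barriers to Simple Algorithms for the\\ Matroid Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
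\maketitle

\begin{abstract}
Bahrani, Beyhaghi, Singla and Weinberg~\cite{BBSW} proved barriers for two frameworks for the matroid secretary problem. Greedy algorithms have utility-competitive ratio $o(1)$, and randomized partition algorithms have probability-competitive ratio $O(n^{-1/8})$ on the complete graph $K_n$.

We find the optimal ratio in both cases. For greedy algorithms on matroids of rank $r$ it is $(1+o(1))\sqrt{\pi/(2r)}$, under both notions of competitiveness. For randomized partition algorithms it is $\Theta(1/d)$ on every simple graph of degeneracy $d$, and hence $\Theta(1/n)$ on $K_n$. We also prove barriers for two larger frameworks that Bahrani et al.\ asked about. One contains the Virtual Algorithm. The other replaces the matroid, before seeing any weights, by a direct sum of arbitrary matroids and runs a greedy algorithm on each.
\end{abstract}

\section{Introduction}

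When all weights are known, the greedy algorithm computes a max-weight basis of a matroid. The \emph{Matroid Secretary Problem} of Babaioff et al.~\cite{BIKK18} is the online version of this task. An adversary fixes the weights, the elements are revealed in uniformly random order, and each must be accepted or rejected on arrival. The accepted set $\ALG$ must be independent. There are two standard ways to compare it with the max-weight basis $\OPT$.

\begin{definition}[Utility-Competitive]
An algorithm is \emph{$\alpha$-utility-competitive} if $\E[w(\ALG)]\ge\alpha\, w(\OPT)$ for every weight function $w$.
\end{definition}

\begin{definition}[Probability-Competitive]
An algorithm is \emph{$\alpha$-probability-competitive} if $\PP[e\in\ALG]\ge\alpha$ for every weight function and every $e\in\OPT$.
\end{definition}

The second guarantee implies the first. The conjecture that a constant ratio is always possible was recently proved by Singla~\cite{Sin26}, and Huang~\cite{Hua26} obtained the optimal constant $1/\e$; see also the merged paper~\cite{ABH26}. These algorithms maintain a carefully distributed reference state. It is natural to ask how much is lost by using one of the older and simpler designs.

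Bahrani et al.~\cite{BBSW} formalized two such designs, and showed that each loses more than a constant factor. We determine the loss for both, and then extend the barriers to larger classes of algorithms.

\subsection{Greedy Algorithms}

A greedy algorithm in the sense of~\cite{BBSW} begins with a sampling stage. It then holds a basis of the elements seen so far, made up of all accepted elements and some samples of its choice. It accepts an arrival that improves this basis once the accepted elements are contracted. The first main theorem of~\cite{BBSW} says that no such algorithm is constant-utility-competitive. It states no rate, and its argument concedes a time window of length about $r^{-1/10}$ in rank $r$. We find the rate and the leading constant.

\begin{mainresult}[Informal, see Theorem~\ref{thm:sharp}]
The best ratio of a greedy algorithm on matroids of rank $r$ is $(1+o(1))\sqrt{\pi/(2r)}$, for both utility- and probability-competitiveness.
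\end{mainresult}

The optimum is attained by the supergreedy algorithm, which always holds the heaviest permitted basis. So the freedom to choose the basis is asymptotically worthless in the worst case. The impossibility result holds even if the algorithm remembers all rejected elements and ends its sampling stage adaptively.

Bahrani et al.\ ask for a natural framework that also contains the Virtual Algorithm of~\cite{BIKK07}, and whether a barrier holds for it. We let a greedy algorithm \emph{pause}, that is, return to sampling, whenever and as often as it likes. This captures the Virtual Algorithm.

\begin{mainresult}[Informal, see Theorems~\ref{thm:sharp} and~\ref{thm:pauses}]
For greedy algorithms with pauses, the best probability-competitive ratio is still $(1+o(1))\sqrt{\pi/(2r)}$. The utility-competitive ratio is $O((\log\log r)^4/\log r)$.
\end{mainresult}

\subsection{Randomized Partition Algorithms}

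A randomized partition algorithm splits the ground set before seeing any weights, and runs Dynkin's single-choice algorithm~\cite{Dyn63} in each part. Korula and P\'al~\cite{KP09} gave one that is $1/(2\e)$-utility-competitive on graphs. The second main theorem of~\cite{BBSW} bounds the probability-competitive ratio of these algorithms on $K_n$ by $O(n^{-1/8})$. We determine the ratio on every simple graph, up to an absolute constant.

\begin{mainresult}[Informal, see Theorem~\ref{thm:graphs}]
On every simple graph of degeneracy $d$, the best probability-competitive ratio of a randomized partition algorithm is $\Theta(1/d)$. On $K_n$ it is $\Theta(1/n)$.
\end{mainresult}

Bahrani et al.\ also ask what happens when the parts carry arbitrary matroids and run more complex greedy algorithms. This class contains both of their frameworks.

\begin{mainresult}[Informal, see Theorem~\ref{thm:decomp}]
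An algorithm that passes to a direct sum of arbitrary matroids before seeing any weights, and runs a greedy algorithm on each, has probability-competitive ratio $O((\log r/r)^{1/3})$.
\end{mainresult}

\subsection{Related Work and Brief Summary}

The hat graph is due to Babaioff et al.~\cite{BIKK18}, and the language of claws and blockers comes from~\cite{BBSW}. Our hard instances for greedy algorithms are variants of the hat. Our main tool is a change of coordinates (Lemma~\ref{lem:pointers}) that removes the algorithm's adaptivity from the calculation. Our positive result for the supergreedy algorithm exposes the arrivals backwards in time, as do Soto et al.~\cite{STV21} and B\'erczi et al.~\cite{BLSV25}.

Park~\cite{Par22} extended the Virtual Algorithm from uniform matroids to all matroids, and showed that this extension succeeds on the hat but fails on a modified hat. That result concerns one algorithm. Our framework contains the original Virtual Algorithm; we do not claim that it contains Park's extension.

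Abdolazimi et al.~\cite{AKKO23} showed that reductions to partition matroids have utility-competitive ratio $O(r^{-1/4})$ on complete binary matroids, even if the partition depends on a sample. Dughmi et al.~\cite{DKP24} derived further limits on such reductions from pairwise independent distributions on linear matroids. Those utility bounds cannot extend to graphs, by~\cite{KP09}, and they concern parts of rank one. We take from these papers the use of projective geometries as hard instances and of pairwise independence to analyze them.

\section{Preliminaries}

The matroid $\M=(V,\mathcal I)$ is known in advance, and weights are nonnegative. Ties are broken by a fixed order. We write $X^{>e}$ for the elements of $X$ heavier than $e$, and $\M/A$ for the contraction by $A$. The max-weight basis of a set $X$ is
\[
\MWB(X)=\{e\in X: e\notin\spn(X^{>e})\}.
\]

Each element $e$ arrives at an independent uniform time $t(e)\in[0,1]$. As in~\cite{BBSW}, $V_t$ and $A_t$ are the elements that arrived, and that were accepted, strictly before $t$. We call the algorithm's internal randomness its \emph{seed}. All decision rules are measurable. Dynkin's algorithm accepts the first element after time $1/\e$ that is heavier than all earlier ones.

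The \emph{run without $e$} is the execution in which all other elements arrive at their times and $e$ never shows up. A time $t$ is \emph{open} for $e$ if $e$ would be accepted were it to arrive at $t$. The run without $e$ is independent of $t(e)$ and agrees with the real run until $t(e)$. This gives the following.

\begin{observation}\label{obs:open}
$\PP[e\in\ALG]$ equals the expected measure of the open times for $e$ in the run without $e$.
\end{observation}

\section{Greedy Algorithms}

\subsection{A Larger Class of Greedy Algorithms}

\begin{algorithm}[h]
\caption{Greedy algorithm with pauses}\label{alg:greedy}
At each time $t$ the algorithm is either \emph{paused} or \emph{active}, and holds an independent set $I_t$ with $A_t\subseteq I_t\subseteq V_t$. Both choices may depend on the seed and on all arrivals before $t$.
\begin{enumerate}[(i)]\itemsep0em
\item An element that arrives during a pause is rejected.
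\item $I_t$ spans $V_t$.
\item An element $e$ that arrives at an active time $t$ is accepted if and only if it lies outside
\[
\Phi_t(e):=\spn(A_t\cup I_t^{>e}).
\]
\end{enumerate}
\end{algorithm}

Property (iii) of Algorithm~\ref{alg:greedy} says that $e$ belongs to the max-weight basis of $(I_t\setminus A_t)+e$ in $\M/A_t$. We call the algorithm \emph{single-pause} if it never pauses after first becoming active. Here are some members of the class.

\begin{itemize}
\item The greedy algorithms of~\cite{BBSW} are the single-pause algorithms whose pause $[0,T]$ is chosen in advance and which keep $I_t\subseteq A_t\cup V_T$.
\item The \emph{supergreedy} algorithm is one of these. After $T$, it takes $I_t\setminus A_t$ to be the max-weight basis of $V_T$ in $\M/A_t$.
\item The Virtual Algorithm for $k$-uniform matroids~\cite{BIKK07} accepts an arrival after $T$ if it beats the $k$-th heaviest element $s$ of $V_t$ and $s\in V_T$. To capture it, pause whenever $s\notin V_T$. When $s\in V_T$ we have $|A_t|<k$, since every acceptance increases the number of non-samples among the top $k$. So we can extend $A_t+s$ to a $k$-set $I_t$ using the top $k$ elements, and then (iii) accepts exactly the arrivals that beat $s$.\footnote{While $|V_t|<k$, take $I_t=V_t$. Being active then accepts the next arrival and pausing rejects it, so either convention is covered.}
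\end{itemize}

We now state the main result.

\begin{theorem}\label{thm:sharp}
Let $r\ge2$.
\begin{enumerate}[(a)]\itemsep0em
\item On every matroid of rank at most $r$, the supergreedy algorithm with $T=\exp(-\sqrt{(\ln r)/r})$ is $\alpha$-probability-competitive for $\alpha=T\,(1-r^{-1/2})\sqrt{\pi/(2r)}$.
\item There is a graphic matroid of rank $r$ on which every single-pause greedy algorithm has utility-competitive ratio at most $\sqrt{\pi/(2r-2)}+2/r$.
\item There is a graphic matroid of rank $r$ on which every algorithm with properties (i) and (iii) has probability-competitive ratio at most $\sqrt{\pi/(2r-2)}$.
\end{enumerate}
\end{theorem}

All three bounds are $(1+o(1))\sqrt{\pi/(2r)}$. With arbitrary pauses we have the following utility barrier.

\begin{theorem}\label{thm:pauses}
For all large $r$, there is a graphic matroid of rank at most $r$ on which every greedy algorithm with pauses has utility-competitive ratio $O((\log\log r)^4/\log r)$.
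\end{theorem}

\subsection{Warm Up: Two Pointers and the Hat}

An algorithm chooses adaptively when to take risks. The next lemma rearranges time so that the risky moments come first, whatever the algorithm does. It applies equally to the run without a given element.

\begin{lemma}[Two pointers]\label{lem:pointers}
Fix an instance. Suppose each time $t$ is declared \emph{left} or \emph{right}, as a function of the seed and the arrivals before $t$. Then the following experiment generates the run with the correct distribution.

Give the elements independent uniform \emph{labels} $x(f)\in[0,1]$. Start a left pointer at $0$ and a right pointer at $1$. At left times the left pointer rises at unit speed, and at right times the right pointer falls at unit speed. An element arrives when a pointer first reaches its label.

Almost surely, the elements reached by the left pointer are exactly those that arrive at left times.
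\end{lemma}

\begin{proof}
Fix the seed. At time $t$ the pointers enclose an interval $J_t$ of length $1-t$. Let $s$ be $0$ or an arrival time, and suppose that, given the past, the unseen labels are independent and uniform on $J_s$. Consider the trajectory that the pointers would follow if nothing else arrived. It is determined by the past, and it reaches a uniform point of $J_s$ later than $t$ with probability $(1-t)/(1-s)$. So it reaches the unseen labels at independent uniform times in $(s,1)$, and the next arrival has the correct law. Given the identity and time $t$ of that arrival, the other unseen labels are independent and uniform on $J_t$. Now induct. The last claim holds because each pointer covers a set of measure zero during the times assigned to the other.
\end{proof}

The constant $\sqrt{\pi/2}$ comes from the following birthday calculation. For $n\geq 1$ disjoint pairs of elements $(g_i,b_i)$, put
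\[
Z_n=\min\big(\{1\}\cup\{x(g_i): x(b_i)<x(g_i)\}\big).
\]
A pair satisfies $x(b_i)<x(g_i)\le u$ with probability $u^2/2$. Hence
\begin{equation}\label{eq:birthday}
\E[Z_n]=\int_0^1(1-u^2/2)^n\,du\le\int_0^\infty \e^{-nu^2/2}\,du=\sqrt{\frac{\pi}{2n}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Take the hat, which consists of $n=r-1$ triangles $\{e^*,g_i,b_i\}$ on a common edge $e^*$. Make every $g_i$ heavier than $e^*$ and every $b_i$ lighter. The $g_i$ do not span $e^*$, so $e^*\in\OPT$. In the run without $e^*$, let the left times be the open times for $e^*$. These times are active.

We claim that the left pointer never passes $Z_n$. Suppose it reaches $Z_n=x(g_i)$ at time $t$. Then $b_i$ arrived at an earlier active time. It was not spanned by the edges seen before it, so it was accepted. Since $t$ is open, $e^*\notin\Phi_t(e^*)$. Since $b_i\in A_t$, it follows that $g_i\notin\Phi_t(e^*)\supseteq\Phi_t(g_i)$. So $g_i$ is accepted. The accepted edges now span $e^*$, and no later time is open.

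The open times therefore have measure at most $Z_n$. Apply Observation~\ref{obs:open} and~\eqref{eq:birthday}.
\end{proof}

\subsection{Hard Instance: The Banded Hat}\label{sec:banded}

For a utility barrier we want the common edge to be by far the heaviest. The algorithm can then protect it. It accepts the light edge of a triangle whose heavy edge was sampled, and uses that sample to reject other heavy edges. This is the blocker strategy analyzed in~\cite{BBSW}. We add edges that make any attempt to build such a blocker almost certainly fatal.

A \emph{banded hat} has two vertices called \emph{poles}. They are joined by:
\begin{itemize}\itemsep0em
\item the \emph{infinity edge} $e_\infty$;
\item $n$ internally disjoint paths called \emph{claws}, each with one \emph{top} edge and $k$ \emph{bottom} edges;
\item a \emph{band} of $m\rho$ edges parallel to $e_\infty$, where $m=n(k+1)$ is the number of claw edges and $\rho=nk+1$ is the rank.
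\end{itemize}
We set $w(e_\infty)=1$. The other weights are distinct and sum to at most $1/\rho$. Tops are heavier than band edges, and band edges are heavier than bottoms.

Fix a greedy algorithm with pauses, and consider the run without $e_\infty$. The run is \emph{alive} while $A_t$ does not connect the poles, and \emph{dies} when it first does. Let $U$ be the total time during which it is both active and alive. By Observation~\ref{obs:open},
\begin{equation}\label{eq:utility}
\E[w(\ALG)]/w(\OPT)\le\E[U]+1/\rho.
\end{equation}

Let $I_t^+$ consist of the tops and band edges in $I_t$. A time $t$ is \emph{exposed} if the run is active and alive, and $A_t\cup I_t^+$ does not connect the poles. Let $\X$ be the event that some claw edge arrives at an exposed time.

\begin{lemma}[Exposure]\label{lem:exposed}
$\PP[\X]\le1/\rho$.
\end{lemma}

\begin{proof}
A band edge that arrives at an exposed time is accepted by (iii), and the run dies. So $\X$ requires that the first arrival at an exposed time be a claw edge.

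Condition on the seed and on the set of arrival times. The order of the edges is still uniform, and the first $j-1$ arrivals determine whether the $j$-th arrival time is exposed. Let $J$ be the first exposed index, or the last index if there is none. The fraction of claw edges among the unseen edges is a martingale. By optional stopping, the $J$-th arrival is a claw edge with probability $m/(m+m\rho)\le1/\rho$.
\end{proof}

A claw is \emph{armed} once all its bottoms have arrived, all at active times and all before its top. These bottoms are accepted, because none is spanned by earlier edges. A \emph{blocker} is an armed claw whose top has since arrived during a pause.

\begin{lemma}[Only pauses protect]\label{lem:blocker}
Suppose $\X$ does not occur. Let the top $g$ of an armed claw arrive while the run is active and alive. If no blocker has a top heavier than $g$, then $g$ is accepted and the run dies.
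\end{lemma}

\begin{proof}
Call a claw \emph{closed} if all its bottoms have been accepted and its top has been rejected. We first show:
\begin{quote}
$(*)$ If the top $f$ of an armed claw is rejected at a time $t$ when the run is active and alive, then some closed claw has a top heavier than $f$.
\end{quote}
Indeed, $A_t\cup I_t^{>f}$ spans the whole claw of $f$, so it contains a path between the poles. The run is alive, so this path has a rejected edge heavier than $f$. That edge must be a top, and the path is its claw. The bottoms of this claw are lighter than $f$, so they lie in $A_t$. This proves $(*)$.

Now suppose $g$ is rejected. Let $g'$ be the heaviest top of a closed claw at that time. By $(*)$, it is heavier than $g$.

Suppose the last edge of the claw of $g'$ to arrive was a bottom $b$, at time $s$. The run was alive at $s$, and it was active because $b$ was accepted. The time $s$ was not exposed, so $A_s\cup I_s^+$ connected the poles. The edge $g'$ was a bridge of $V_s$, so $g'\in I_s^+$ by (ii). The other bottoms of the claw were in $A_s$. Hence $b\in\spn(A_s\cup I_s^+)\subseteq\Phi_s(b)$, which contradicts the acceptance of $b$.

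So $g'$ arrived last, and its claw was armed. By $(*)$ and the choice of $g'$, it did not arrive at an active time. Its claw is therefore a blocker, contrary to the hypothesis.
\end{proof}

\subsection{Main Result: The Optimal Ratio of Greedy Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Take the banded hat with $k=1$ and $n=r-1$, so $\rho=r$. Let the left times be the active times, and define $Z_n$ from the (top, bottom) pairs. A blocker needs a pause after an active time, so a single-pause algorithm has none. If the left pointer reaches $Z_n<1$, then the top of an armed claw arrives at an active time. By Lemma~\ref{lem:blocker}, $U\le Z_n$ unless $\X$ occurs. So $\E[U]\le\sqrt{\pi/(2n)}+1/r$ by~\eqref{eq:birthday} and Lemma~\ref{lem:exposed}. Now apply~\eqref{eq:utility}.
\end{proof}

It remains to show that no matroid is asymptotically worse than the hat.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
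For $t>T$, the supergreedy algorithm has $\Phi_t(e)=\spn(A_t\cup V_T^{>e})$. An element $f$ rejected during $(T,t)$ lies in $\spn(A_t\cup V_T^{>f})$. Hence $\Phi_t(e)=\spn(A_t\cup V_t^{>e})$. In particular, every accepted element $f$ is \emph{improving}, meaning that $f\in\MWB(V_{t(f)}+f)$.

Fix $e\in\OPT$. Condition on $t(e)=t>T$ and on the set $V_t$. Write $\MWB(V_t+e)=B+e$, where $B\subseteq V_t$ and $|B|\le r-1$. Let $\mathcal G$ be the event that all improving elements arriving in $(T,t)$ belong to $B$. On $\mathcal G$ we have $A_t\subseteq B$. Also $B$ spans $V_t^{>e}$. So $\Phi_t(e)\subseteq\spn(B)$, and $e$ is accepted.

To estimate $\PP[\mathcal G]$, run time backwards and delete each $f\in V_t$ at ``age'' $\sigma(f)=\ln(t/t(f))$. These ages are independent exponentials of rate one. Put $\lambda=\ln(t/T)$. Then $\mathcal G$ fails exactly when, before age $\lambda$, we delete an element outside $B$ that is in the max-weight basis of the current set.

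Condition on the ages of the elements of $B$. The current max-weight basis has at most $|B|+1$ elements and contains all undeleted elements of $B$. So at age $\sigma$ it has at most $1+|\{b\in B:\sigma(b)\le\sigma\}|$ elements outside $B$. Each of these is deleted at rate one. Integrating this bound on the failure rate, $\mathcal G$ has conditional probability at least
\[
\exp\Big(-\lambda-\sum_{b\in B}(\lambda-\sigma(b))_+\Big).
\]
For each $b$ we have $\E[\e^{-(\lambda-\sigma(b))_+}]=(1+\lambda)\e^{-\lambda}\ge\e^{-\lambda^2/2}$. Therefore $\PP[\mathcal G]\ge\e^{-\lambda-r\lambda^2/2}$.

Finally, integrate over $t=T\e^\lambda$. With $\Lambda=\ln(1/T)=\sqrt{(\ln r)/r}$, the Gaussian tail bound gives
\[
\PP[e\in\ALG]\ge T\int_0^\Lambda\e^{-r\lambda^2/2}\,d\lambda\ge T\big(1-\e^{-r\Lambda^2/2}\big)\sqrt{\frac{\pi}{2r}}=\alpha.\qedhere
\]
\end{proof}

\subsection{Ruling out Greedy Algorithms with Pauses}

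With pauses, an algorithm can obtain a blocker by arming some claws and waiting for their tops. To prove Theorem~\ref{thm:pauses}, we make each blocker obsolete soon after it is built.

A claw with $k$ bottoms is armed within active time $u$ with probability at most $u^k$, and this is a very steep function of $u$ when $k$ is large. By tuning the numbers of claws, we arrange that $R\approx k/\log k$ classes of claws become armed one after another, each with heavier tops than the last. For each class the algorithm must either pause for a time of order $1/R$ or risk dying. It can afford to pause for only an eighth of the classes. The full proof is in Appendix~\ref{app:pauses}.

\section{Randomized Partition Algorithms}

\subsection{Defining Randomized Partition Algorithms}

A partition of $V$ is \emph{valid} if every set with at most one element in each part is independent. A \emph{randomized partition algorithm} draws a valid partition before seeing any weights, and runs Dynkin's algorithm in each part.

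Our impossibility result allows each part to use any \emph{anonymous} rule in place of Dynkin's. Such a rule selects at most one element. It sees the weights and arrival times in its part, but not which element has which weight and time. It may depend on the partition, and it may reject everything.

\subsection{Tight Bounds for Randomized Partitions}

The proof in~\cite{BBSW} plants a tree and studies the structure of valid partitions. We plant a whole random hyperplane. We then need only that a valid partition has few parts.

\begin{theorem}\label{thm:linear}
Let $\M$ be a simple matroid representable over $\mathbb F_q$, and let $\emptyset\ne X\subseteq V$. If a randomized partition algorithm with anonymous rules is $\alpha$-probability-competitive on $\M$, then
\[
\alpha\le(2q-1)\,\frac{\rk(X)}{|X|}.
\]
\end{theorem}

\begin{proof}
View the elements as vectors. Choose $e\in X$ uniformly, and then a uniform linear functional $\varphi$ with $\varphi(e)=1$. Let $H=X\cap\ker\varphi$. Draw the weights independently, uniform in $[1,2]$ on $H+e$ and uniform in $[0,1]$ elsewhere. Since $H$ does not span $e$, almost surely $e\in\OPT$. So $\alpha\le\PP[e\in\ALG]$.

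Condition on the partition and on $e$. Let $P$ be the part containing $e$, let $m=|P\cap X|$, and let $Y=|P\cap(H+e)|\geq 1$. Given $\varphi$, these $Y$ elements have exchangeable weights and times. So an anonymous rule selects $e$ with probability at most $1/Y$.

Each $f\in X-e$ lies in $H$ with probability $1/q$. For distinct $f,f'\in X-e$, the two events are independent if $e,f,f'$ are linearly independent. Otherwise $e\in\spn\{f,f'\}$, because $\M$ is simple, and the events are disjoint. Hence
\[
\nu:=\E[Y]=1+\frac{m-1}{q}\ge\frac mq,\qquad \operatorname{Var}(Y)\le\Big(1-\frac1q\Big)\nu.
\]
From the identity $\frac1Y=\frac1\nu-\frac{Y-\nu}{\nu^2}+\frac{(Y-\nu)^2}{\nu^2Y}$ and $Y\ge1$, we get
\[
\E[1/Y]\le\frac{2-1/q}{\nu}\le\frac{2q-1}{m}.
\]
When we sum over $e\in X$, each part that meets $X$ contributes at most $2q-1$. By validity, at most $\rk(X)$ parts meet $X$.
\end{proof}

For the complete binary matroid of rank $r$, the bound is $3r/(2^r-1)$. For the projective plane over $\mathbb F_q$ it is less than $6/q$, so no positive ratio holds for all matroids of rank three.

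For graphs the bound is always tight up to a constant. Recall that the \emph{degeneracy} $d$ of a graph is the largest minimum degree of a subgraph. Repeatedly removing a vertex of minimum degree gives an orientation with all out-degrees at most $d$.

\begin{theorem}\label{thm:graphs}
On every simple graph of degeneracy $d\ge1$, the best probability-competitive ratio of a randomized partition algorithm lies between $1/(13d)$ and $6/d$. On $K_n$ it lies between $1/(13n)$ and $6/n$.
\end{theorem}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:linear} with $q=2$ to the edges $X$ of a subgraph of minimum degree $d$. Then $|X|\ge d\rk(X)/2$. For $K_n$ we have $|X|=n\rk(X)/2$.

For the lower bound, orient the graph with out-degrees at most $d$. Each vertex independently picks at most one out-edge, each with probability $1/(4d)$. \emph{Keep} a picked edge $v\to c$ if $c$ picked nothing and no out-neighbor of $v$ picked an edge into $c$. Given that the edge is picked, each of these two conditions fails with probability at most $1/4$. So every edge is kept with probability at least $1/(8d)$.

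The kept edges form vertex-disjoint stars. No two leaves of one star are adjacent, since the tail of an edge between them would violate the second condition. So adding any one other edge creates no cycle. Make each kept edge a part by itself, and put all other edges in one more part. This partition is valid. Dynkin's algorithm accepts a singleton with probability $1-1/\e$, and $(1-1/\e)/8>1/13$.
\end{proof}

\subsection{Parts of Arbitrary Rank}\label{sec:decomp}

Algorithm~\ref{alg:decomp} describes a class containing all greedy algorithms with pauses, and all randomized partition algorithms that use Dynkin's rule.

\begin{algorithm}[h]
\caption{Decompose, then run greedy}\label{alg:decomp}
\begin{enumerate}\itemsep0em
\item Before seeing any weights, choose a possibly random matroid $\N=\N_1\oplus\dots\oplus\N_s$ on $V$ whose independent sets are independent in $\M$. Loops are allowed.
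\item On each $\N_j$, run an algorithm with properties (i) and (iii) of Algorithm~\ref{alg:greedy}. Each has its own pauses, and may base its choices on all earlier arrivals in $V$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:decomp}
Let $\M$ be the projective geometry of rank $r$ over $\mathbb F_q$, where $r$ is large and $q$ is sufficiently large in terms of $r$. Every instance of Algorithm~\ref{alg:decomp} has probability-competitive ratio $O((\log r/r)^{1/3})$ on $\M$.
\end{theorem}

The key fact is a dichotomy. Apart from a degenerate case, every flat of $\N$ contains either almost all points or almost no non-loops. We plant many hats at random, in disjoint weight ranges. By the dichotomy, the algorithm can protect only one of them at a time, and the others fail as in the warm-up. The full proof is in Appendix~\ref{app:decomp}.

\section{Conclusion}

We have determined the optimal ratio of the greedy algorithms of~\cite{BBSW} up to a factor $1+o(1)$, and the optimal probability-competitive ratio of randomized partition algorithms on each simple graph up to a constant.

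We do not know whether Theorems~\ref{thm:pauses} and~\ref{thm:decomp} are tight. In both settings, the best guarantee we prove is the $\Omega(r^{-1/2})$ of Theorem~\ref{thm:sharp}(a). Our utility barriers use the spanning property (ii), and we do not know whether a constant utility ratio is possible without it. Finally, Theorem~\ref{thm:decomp} does not cover decompositions that depend on the weights, such as those of~\cite{Lac14,FSZ15}.

\appendix
\section{Missing Proofs}

\subsection{Proof of Theorem~\ref{thm:pauses}}\label{app:pauses}

\paragraph{The instance.}
Let $k$ be the largest integer with $k^k\le r$, so $k=\Theta(\log r/\log\log r)$. For a sufficiently large absolute constant $C$, set
\[
R=\Big\lfloor\frac{k}{4\ln k}\Big\rfloor,\qquad K=\frac R{400},\qquad h=\frac8R,\qquad \varepsilon=\frac{C\ln^3k}{k},\qquad p=\frac{K\varepsilon}{192k}.
\]
For $0\le\ell\le R$, let $u_\ell=\varepsilon k^{-4(R-\ell)/k}$ and $u'_\ell=(1-\frac1{2k})u_\ell$. Then $\varepsilon/\e\le u_\ell\le\varepsilon$. For large $k$ and $1\le\ell\le R$,
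\begin{equation}\label{eq:params}
\Big(\frac{u_{\ell-1}}{u_\ell}\Big)^k=k^{-4},\qquad
\Big(\frac{u'_\ell}{u_\ell}\Big)^k\ge\frac12,\qquad
\frac{\varepsilon}{6k}\le u_\ell-u'_\ell\le u_\ell-u_{\ell-1}\le h\le\varepsilon.
\end{equation}
Take a banded hat with $k$ bottoms per claw, whose claws fall into classes $1,\dots,R$. Class $\ell$ has $n_\ell=\lceil Ku_\ell^{-k}\rceil$ claws, so $K\le n_\ell u_\ell^k\le2K$. Tops in higher classes are heavier. The rank satisfies
\[
k\le\rho\le1+2kRK(\e/\varepsilon)^k\le k^k\le r.
\]
Since $\varepsilon=O((\log\log r)^4/\log r)$, by~\eqref{eq:utility} it suffices to prove that $\PP[U>4\varepsilon]=O(1/k)$.

\paragraph{Typical labels.}
Apply Lemma~\ref{lem:pointers} to the run without $e_\infty$, with the active times as left times. For a claw, let $y$ be the largest label of its bottoms, so $\PP[y\le u]=u^k$. A claw of class $\ell$ is \emph{relevant} if $y\le u_\ell$, and \emph{early} if $y\le u'_\ell$. Let $\mathcal T$ be the event that the following hold for every $\ell$.
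\begin{enumerate}[(1)]\itemsep0em
\item Every claw of class $\ell$ has $y>u_{\ell-1}$.
\item For every $s\in[2\varepsilon,1]$ that is a power of $1/2$, at least $Ks/8$ early claws of class $\ell$ have top label in $(s/2,s)$, and at most $8Ks$ relevant claws of class $\ell$ have top label below $2s$.
\end{enumerate}
By~\eqref{eq:params} and a union bound, (1) fails for some $\ell$ with probability at most $2RKk^{-4}\le k^{-2}$. The two counts in (2) are binomial, with means at least $Ks/4$ and at most $4Ks$ respectively. By Chernoff bounds, each requirement fails with probability at most $\e^{-Ks/32}=\e^{-\Omega(\ln^2k)}$. Hence $\PP[\mathcal T]\ge1-O(1/k)$.

\paragraph{Phases.}
Phase $\ell$ begins when the left pointer first reaches $u_{\ell-1}$. It ends when that pointer first reaches $u_\ell$, or at time $1$ if it never does. At the beginning of the phase, let $z$ be the position of the right pointer, and let $Q$ be the set of unseen tops of relevant claws of class $\ell$. We call the phase:
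\begin{itemize}\itemsep0em
\item \emph{regular} if $z\ge4\varepsilon$, $|Q|\le8Kz$, and at least $Kz/16$ tops in $Q$ belong to early claws;
\item \emph{fatal} if the first top of $Q$ to arrive does so at an active time in the phase, and its claw is armed;
\item \emph{slow} if the right pointer moves by at least $h$ during the phase.
\end{itemize}

\begin{lemma}\label{lem:survive}
If $U>4\varepsilon$, $\mathcal T$ holds and $\X$ does not, then all $R$ phases are regular and none is fatal.
\end{lemma}

\begin{proof}
The left pointer passes $4\varepsilon$ while the run is alive. So the run survives all phases, and $z\ge4\varepsilon$ in each. Let $s$ be the power of $1/2$ with $s\le z<2s$. Then $s>2\varepsilon$, so $(s/2,s)$ lies between the pointers when the phase begins. All unseen labels are below $2s$. Regularity now follows from (2).

Suppose phase $\ell$ is fatal, and consider the arrival of the first top of $Q$. By (1), no claw of a higher class is armed yet. Also by (1), a blocker of class $\ell$ would have been armed during this phase. Its top would then be a member of $Q$ that arrived earlier, which is impossible. So no blocker has a heavier top, and the run dies by Lemma~\ref{lem:blocker}. This is a contradiction.
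\end{proof}

Let $\xi_\ell=0$ if phase $\ell$ never begins, is not regular, or is fatal. Otherwise, let $\xi_\ell=1-2p$ if the phase is slow and $\xi_\ell=1$ if it is not.

\begin{lemma}\label{lem:phase}
$\E[\xi_1\cdots\xi_R]\le(1-p)^R$.
\end{lemma}

\begin{proof}
Condition on the seed, the labels of all edges other than tops, and the run up to the beginning of phase $\ell$. This determines $\xi_1,\dots,\xi_{\ell-1}$, the set $Q$, and whether the phase is regular. It suffices to show that $\xi_\ell$ has conditional expectation at most $1-p$ in a regular phase.

The run so far depends on an unseen top only through the fact that its label lies between the pointers. So the unseen tops have independent uniform labels in $(u_{\ell-1},z)$. This interval has length between $3z/4$ and $z$. Condition also on the labels of the tops outside $Q$.

Consider how the run would continue if no top of $Q$ arrived. This continuation is now deterministic. Stop it when the left pointer reaches $u_\ell$ or the right pointer has moved by $h$, whichever is first. By~\eqref{eq:params}, the pointers sweep a set $W$ of measure at most $2h<3z/4$, so the stop comes before time $1$. The probability that some top of $Q$ has its label in $W$ is at most
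\[
8Kz\cdot\frac{2h}{3z/4}=\frac{64}{150}<\frac12.
\]

Suppose the continuation stops because the right pointer has moved by $h$. With probability at least $1/2$ the real run follows it, and the phase is slow. So $\xi_\ell$ has expectation at most $1-p$.

Otherwise $W\supseteq(u'_\ell,u_\ell)$. For each top $g\in Q$ of an early claw, consider the event that $x(g)\in(u'_\ell,u_\ell)$ and no other top of $Q$ has its label in $W$. On this event the phase is fatal. These events are disjoint, and each has probability at least $\frac{\varepsilon}{6kz}\cdot\frac12$. So the phase is fatal with probability at least $\frac{Kz}{16}\cdot\frac{\varepsilon}{12kz}=p$. Again $\xi_\ell$ has expectation at most $1-p$.
\end{proof}

At most $1/h=R/8$ phases are slow. So under the hypothesis of Lemma~\ref{lem:survive}, $\xi_1\cdots\xi_R\ge(1-2p)^{R/8}\ge\e^{-pR/2}$. By Lemma~\ref{lem:phase} and Markov's inequality, this has probability at most $\e^{-pR/2}$. Since $pR=\Theta(C\ln k)$, that is at most $1/k$ for large enough $C$. Together with Lemma~\ref{lem:exposed}, we obtain
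\[
\PP[U>4\varepsilon]\le1/k+(1-\PP[\mathcal T])+\PP[\X]=O(1/k).
\]
This proves Theorem~\ref{thm:pauses}. \qed

\subsection{Proof of Theorem~\ref{thm:decomp}}\label{app:decomp}

Here $o(1)$ refers to $q\to\infty$ with $r$ fixed, uniformly over algorithms. Let $\mu$ be the uniform distribution on the set $V$ of points.

\paragraph{The instance.}
Let $R=\lceil r^{1/3}(\ln r)^{2/3}\rceil$ and $n=\lfloor r/R\rfloor-1$. Choose independent uniform points $e_1,\dots,e_R$. For each $\ell$, independently choose $n$ claws as follows. Take a uniform line through $e_\ell$, and on it two independent uniform points other than $e_\ell$, a top $g$ and a bottom $b$. The point $e_\ell$ and its claws form \emph{hat $\ell$}.

Given $e_\ell$, each of $g$ and $b$ is uniform on $V-e_\ell$. Given that $g\ne b$, which has probability $1-1/q$, the pair $(g,b)$ is a uniform pair of distinct points. By Jensen's inequality over the choice of line, every $Y\subseteq V$ satisfies
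\begin{equation}\label{eq:jensen}
\PP[g,b\in Y\mid e_\ell]\ge\mu(Y-e_\ell)^2.
\end{equation}

Give each role a fixed positive weight, all distinct. All of hat $\ell$ is heavier than all of hat $\ell+1$. Within hat $\ell$, the tops are heavier than $e_\ell$ and the bottoms are lighter. Other points have weight $0$, and a point with several roles takes the largest of their weights.

Since $R(n+1)\le r$, with probability $1-o(1)$ the points $e_\ell$ and the tops are together linearly independent, and $g\ne b$ in every claw. Call such a planting \emph{proper}. In a proper planting all planted points are distinct and every $e_\ell$ is in $\OPT$. We will show that, for every seed,
\begin{equation}\label{eq:goal}
\E\,|\ALG\cap\{e_1,\dots,e_R\}|\le2+\ln R+4R/\sqrt n+o(1).
\end{equation}
Dividing by $R$ then proves the theorem.

Fix the seed, and with it $\N$. From now on, loops, parallel classes, spans and flats refer to $\N$. Let $D$ be the set of non-loops. Every line of $\M$ has rank at most $2$ in $\N$.

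\paragraph{The degenerate case.}
Suppose some parallel class $P\subseteq D$ has $\mu(P)\ge q^{-1/2}$. The number of points of $P$ on a uniform line has mean $(q+1)\mu(P)\geq\sqrt q$. Its variance is at most its mean, because the events that two given points lie on the line are negatively correlated. By Chebyshev's inequality, with probability $1-o(1)$ every line through two of the $e_\ell$ meets $P$. Then any two of the $e_\ell$ together with $P$ have rank at most $2$. So those outside $\spn(P)$ are pairwise parallel in $\N/P$, and $\{e_1,\dots,e_R\}$ has rank at most $2$ in $\N$. This gives~\eqref{eq:goal}.

From now on we assume that every parallel class has measure below $q^{-1/2}$. A uniform pair of distinct points is then parallel with probability at most $q^{-1/2}$. Define $\eta=o(1)$ by $\eta^3=2q^{-1/2}$, and call a flat $F$ \emph{large} if $\mu(F)\ge1-\eta$.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
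A flat $F$ that is not large has $\mu(F\cap D)\le\eta$. The intersection $G$ of all large flats has $\mu(G)\ge1-r\eta$.
\end{lemma}

\begin{proof}
Consider one claw $(g,b)$ of hat $1$. By~\eqref{eq:jensen}, the event that $e_1\notin F$ and $g,b\in F\cap D$ has probability at least $(1-\mu(F))\,\mu(F\cap D)^2$. On this event $g$ and $b$ are equal or parallel, since otherwise they would span $e_1$. So its probability is at most $1/q+q^{-1/2}\le\eta^3$. This proves the first claim. A strictly decreasing chain of flats has at most $r$ steps, so $G$ is an intersection of at most $r$ large flats. This proves the second.
\end{proof}

Call a planting \emph{typical} if it is proper, every $e_\ell$ lies in $G$, and no triple $\{e_\ell,g,b\}$ formed by a claw contains a parallel pair. This has probability $1-o(1)$. In a typical planting, such a triple contained in $D$ is a circuit of $\N$, so it lies in a single summand.

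Let $A_t$ and $I_t$ be the unions of the corresponding sets over all summands, and define $\Phi_t$ in $\N$. An arrival $f$ at time $t$ is accepted if and only if its summand is active and $f\notin\Phi_t(f)$. An \emph{accident} occurs at time $t$ if a bottom $b\in D$ arrives at $t$, before its top, while $b\in\Phi_t(b)$ and $\Phi_t(b)$ is not large.

\begin{lemma}\label{lem:accident}
The probability that an accident occurs is $o(1)$.
\end{lemma}

\begin{proof}
Fix one of the $Rn$ claws, say in hat $\ell$, and let $\omega$ be the weight assigned to its bottom $b$. Consider the run on the instance in which this claw is not planted, with the same arrival times. If the planting is proper, this run agrees with the real one until a point of the claw arrives.

In the modified run, let $F_t$ be the span of $A_t$ and the elements of $I_t$ of weight above $\omega$. Call a point \emph{caught} if, at its arrival time $t$, it lies in $F_t\cap D$ and $F_t$ is not large. When $j$ points remain, the next arrival is uniform among them. By Lemma~\ref{lem:dichotomy}, the expected number of caught points is therefore at most
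\[
\sum_{j=1}^{|V|}\min\{1,\eta|V|/j\}\le\eta\,(1+\ln(1/\eta))\,|V|=o(|V|).
\]
Given the rest of the planting and the modified run, $b$ is uniform on $V-e_\ell$. So it is caught with probability $o(1)$. In a proper planting, an accident at this claw implies that $b$ is caught. Take a union bound over the claws.
\end{proof}

Now fix a typical planting. An open time $t$ for $e_\ell$ is \emph{marginal} for $e_\ell$ if $\Phi_t(b)$ is large for some bottom $b$ of hat $\ell$. We count separately the acceptances at marginal times and at other times.

\paragraph{Marginal times.}
If $t$ is marginal for $e_\ell$, then for all $\ell'>\ell$ we have $e_{\ell'}\in G\subseteq\Phi_t(b)\subseteq\Phi_t(e_{\ell'})$. So $t$ is not open for $e_{\ell'}$. Each time is therefore marginal for at most one of the $e_\ell$. When $j$ of the $e_\ell$ remain and one of them arrives, it is uniform among those $j$. So the expected number of $e_\ell$ that arrive at one of their own marginal times is at most $\sum_{j\le R}1/j\le1+\ln R$.

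\paragraph{Other times.}
Fix $\ell$ with $e_\ell\in D$, as loops are never accepted. Let $m_\ell$ be the number of claws of hat $\ell$ contained in $D$, and define $Z_{m_\ell}$ from these claws, with $Z_0=1$. In the run without $e_\ell$, let the left times be those that are open but not marginal for $e_\ell$, and are not preceded by an accident.

We claim that the left pointer never passes $Z_{m_\ell}$. Suppose it passes $Z_{m_\ell}=x(g)$, where $x(b)<x(g)$ for the claw $(g,b)$. The triple $\{e_\ell,g,b\}$ is a circuit in one summand, and that summand is active at all left times. When $b$ arrived, the flat $\Phi_{t(b)}(b)$ was not large. There was no accident then, because the left pointer moved afterwards. So $b$ was accepted. When $g$ arrives at the open time $t$, we have $b\in A_t$ and $e_\ell\notin\Phi_t(e_\ell)$. Hence $g\notin\Phi_t(e_\ell)\supseteq\Phi_t(g)$, and $g$ is accepted. No later time is open for $e_\ell$, a contradiction.

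As in Observation~\ref{obs:open}, the probability that $e_\ell$ arrives at a left time is thus at most $\E[Z_{m_\ell}]$. By~\eqref{eq:birthday}, this is at most $2/\sqrt{m_\ell+1}$.

It remains to average over the planting. We may assume $|D|\ge2$, since otherwise~\eqref{eq:goal} is trivial. Given $e_\ell$, the count $m_\ell$ is binomial with $n$ trials and success probability $\beta\ge\mu(D)^2/4$, by~\eqref{eq:jensen}. So $\E[1/(m_\ell+1)\mid e_\ell]\le1/(n\beta)$, and Jensen's inequality gives
\[
\E\Big[\mathbf 1_{e_\ell\in D}\cdot\frac{2}{\sqrt{m_\ell+1}}\Big]\le\mu(D)\cdot\frac{4}{\mu(D)\sqrt n}=\frac4{\sqrt n}.
\]
Sum this over $\ell$ and add the contribution of marginal times. Atypical plantings and accidents contribute $o(1)$. This gives~\eqref{eq:goal} and proves Theorem~\ref{thm:decomp}. \qed

\end{document}
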